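\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Ent}{\operatorname{Ent}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Uniform optimality in sequential change diagnosis]{Uniform asymptotic optimality in Bayesian sequential change diagnosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In sequential change diagnosis, the law of a random sequence switches at an unobservable time to one of $M$ alternatives, and the switch must be detected and identified. The optimal Bayesian strategy requires dynamic programming in dimension $M$. Simple strategies are known to be asymptotically optimal when the model is held fixed. It is shown here that they are asymptotically optimal \emph{uniformly in the model}. For equally likely alternatives with log-likelihood ratios bounded by $B$, the posterior threshold rule at error level $\alpha$ matches the delay of every competing strategy, under every alternative that the competitor identifies reliably, within a factor $1+C(1+B)\log\log(1/\alpha)/\log(1/\alpha)$. The constant $C$ is absolute. The number of alternatives, their separation and the rarity of the change play no role. Corresponding results are proved for Gaussian observations in any dimension, and for the Bayes risk with unequal priors and losses. The proofs rest on an error-reduction theorem: a small relative increase of the delay suffices to divide all error probabilities of any reliable strategy by a large factor.
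\end{abstract}

\maketitle

\section{Introduction}

Sequential change diagnosis combines quickest detection with multi-hypothesis testing. Independent observations $X_1,X_2,\ldots$ have density $f_0$ until an unobservable time $\theta$. From then on they have density $f_\mu$, where $\mu\in\Mh\triangleq\{1,\ldots,M\}$ is also unobservable. The observer must raise an alarm soon after $\theta$ and name $\mu$.

In many applications $M$ is large. A fault may affect any one of thousands of sensors, or any small group of components. A radar target may occupy any cell of a fine grid in range and velocity. The alternatives may be arranged irregularly, with some of them close to one another, and the change may be very rare.

Dayanik, Goulding and Poor \cite{DGP} solved the Bayesian problem exactly. Their strategy stops when the vector of posterior probabilities enters one of $M$ convex regions. These regions have to be computed on an $M$-dimensional simplex, which is practical only for small $M$. The simulation scheme of Chen and Goldberg \cite{CG} avoids the simplex, but its cost for accuracy $\epsilon$ grows like the time horizon to a power of order $1/\epsilon$.

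The alternative is to use a simple rule and prove it nearly optimal. For $M=1$, a threshold on the posterior probability is exactly optimal (Shiryaev \cite{Shir}), as is the sequential probability ratio test for two hypotheses (Wald and Wolfowitz \cite{WW}). For more hypotheses, asymptotic optimality was proved by Lorden \cite{Lorden}, Baum and Veeravalli \cite{BV}, and Dragalin, Tartakovsky and Veeravalli \cite{DTV}. For change diagnosis it was proved by Nikiforov \cite{Nik}, Lai \cite{Lai}, Dayanik, Powell and Yamazaki \cite{DPY}, and Tartakovsky \cite{Tar}. The closest work to ours is \cite{DPY}, which treats the posterior threshold rule in the present model.

The diagnosis results fix the model and let the error level $\alpha$ tend to zero. They show that the delay of the rule and a lower bound are both equivalent to $\log(1/\alpha)/I$, where $I$ is a minimum of Kullback--Leibler numbers. When $M$ grows, this expression can be wrong by an unbounded factor (Section \ref{s:formula}). Sharp formulas in growing dimension are available for particular structures, such as detection in independent Gaussian streams (Chan \cite{Chan}). We know of none for a general arrangement of the alternatives.

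This paper proves optimality without evaluating the delay. We show that the posterior threshold rule is asymptotically optimal as $\alpha\to0$, at a rate that does not depend on $M$, on the distances between alternatives, or on the hazard rate of the change (Theorem \ref{t:threshold}). We also give an explicit rule whose Bayes risk is optimal in the same uniform sense among reliable strategies (Theorem \ref{t:bayes}). In two principal cases it is uniformly optimal among all strategies (Corollaries \ref{c:detect} and \ref{c:equal}).

It is easy to see that a threshold rule keeps pace with a competitor whose error probabilities are much smaller than its own. The difficulty is to remove this handicap. We do so by improving the competitor. It is run on slightly degraded copies of the data, and an alarm is raised when a small fraction of the copies have raised one. This barely slows it down, and hypercontractivity shows that its errors become much rarer.

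Several ingredients come from elsewhere. Hypercontractivity is due to Nelson \cite{Nelson} and Gross \cite{Gross}, and its use for the spreading of small sets to Ahlswede and G\'acs \cite{AG}. Its validity on general product spaces for functions on which no coordinate has a large effect is the theme of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. The entropy inequality we use is of the type studied by Bobkov and Ledoux \cite{BL}. That error probabilities have sharp thresholds, whatever the geometry of the hypotheses, was shown for linear codes by Tillich and Z\'emor \cite{TZ}. The randomized rule of Section \ref{s:bayes} is adapted from Ma and Tzamos \cite{MT}, who obtained constant-factor guarantees for stopping a supermartingale.

Section \ref{s:problem} states the problem and the assumptions. Section \ref{s:reduction} presents the error-reduction theorem, and Section \ref{s:optimal} derives the two optimality theorems from it. Section \ref{s:special} treats special cases and examples, and Section \ref{s:implementation} discusses implementation and limitations. Proofs are in the Appendix.

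\section{Problem statement}\label{s:problem}

Let $\mu$ have distribution $\nu_i>0$, $i\in\Mh$. Independently, let the number $N\triangleq\theta-1$ of pre-change observations have the geometric law
\[
w(n)\triangleq p(1-p)^n,\qquad n\ge0,\qquad 0<p\le\tfrac12 .
\]
Given $\theta$ and $\mu$, the observations are independent, with density $f_0$ before $\theta$ and $f_\mu$ from $\theta$ on. We write $\Q_i$ for the conditional law given $\mu=i$, and $\E_i$ for its expectation. We also introduce a law $\Q_0$ under which the sequence ends after $X_N$.

A \emph{strategy} $\delta=(\tau,d)$ consists of a stopping time and a terminal decision, both possibly randomized. An event such as $\{d=j\}$ is understood to include $\{\tau<\infty\}$. The number of post-change observations used by $\tau$, and its conditional mean, are
\[
\Delta(\tau)\triangleq(\tau-N)^+,\qquad D_j(\tau)\triangleq\E_j\Delta(\tau).
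\]
The posterior probabilities $\Pi_n^{(0)}\triangleq\P\{\theta>n\mid X_1,\ldots,X_n\}$ and $\Pi_n^{(i)}\triangleq\P\{\theta\le n,\mu=i\mid X_1,\ldots,X_n\}$ form a Markov process $\Pi$, whose transition operator we denote by $\T$. By \cite[Section 3]{DGP}, $\Pi_{n+1}$ is obtained by normalizing the vector with entries
\begin{equation}\label{e:filter}
(1-p)\Pi_n^{(0)}f_0(X_{n+1}),\qquad \bigl(\Pi_n^{(i)}+p\nu_i\Pi_n^{(0)}\bigr)f_i(X_{n+1}),\quad i\in\Mh .
\end{equation}

We assume that one of the following conditions holds for some $B\ge0$.
\begin{itemize}
\item[(B)] $e^{-B}\le f_i(x)/f_0(x)\le e^{B}$ for all $x$ and all $i\in\Mh$.
\item[(G)] Each $f_i$ is the normal density with mean $m_i$ and identity covariance, in any dimension, and $|m_i-m_0|\le B$.
\end{itemize}
Both conditions only prevent a single observation from being too informative. Neither requires the densities to be separated.

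Given an error level $\alpha$ and a number $K$, put $L\triangleq\log(1/\alpha)$ and
\begin{equation}\label{e:eps}
\eps(\alpha,K)\triangleq
\begin{cases}
(1+B)\,\dfrac{\log K}{L}&\text{under (B)},\\[2ex]
\left[(1+B^2)^2\,\dfrac{\log K}{L}\right]^{1/3}&\text{under (G)}.
\end{cases}
\end{equation}
The pair $(\alpha,K)$ is \emph{admissible} if $K\ge L\ge3$ and $\eps(\alpha,K)\le\eps_0$, where $\eps_0$ is a sufficiently small absolute constant. Admissibility forces $L$ to be large. Throughout, $C$ denotes an absolute constant whose value may change from line to line. In particular, $C$ and $\eps_0$ do not depend on $M$, $\nu$, $p$, $B$ or the densities.

\section{Reduction of error probabilities}\label{s:reduction}

We consider one terminal decision at a time. Fix a nonempty set $J\subseteq\Mh$ of change types for which that decision is correct, and let $J'\triangleq\{0,\ldots,M\}\setminus J$. An \emph{alarm} is a possibly randomized stopping time $\sigma\le\infty$, at which the decision is announced. Its error probabilities are
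\[
e_i(\sigma)\triangleq\Q_i\{\sigma<\infty\},\qquad i\in J'.
\]
Under $\Q_0$, an alarm not raised by time $N$ is never raised. Thus $e_0(\sigma)=\P\{\sigma<\theta\}$, and $e_0(\sigma)\le e_i(\sigma)$ for all $i\in J'$.

\begin{definition}\label{d:reliable}
A stopping time $\tau$ and an alarm $\sigma$ with values in $\{\tau,\infty\}$ form an \emph{$\alpha$-reliable pair} for $J$ if
\[
e_i(\sigma)\le\alpha\quad\text{for } i\in J',\qquad \Q_j\{\sigma=\infty\}\le L^{-2}\quad\text{for } j\in J.
\]
\end{definition}

In applications, $\tau$ is the stopping time of a strategy, and $\sigma=\tau$ exactly when that strategy announces $J$.

\begin{theorem}[Error reduction]\label{t:reduce}
Let $(\alpha,K)$ be admissible, and let $(\tau,\sigma)$ be $\alpha$-reliable for $J$. Then there is an alarm $\sigma'$ such that
\[
e_i(\sigma')\le\frac{e_i(\sigma)}{K}\quad\text{for all } i\in J',\qquad
D_j(\sigma')\le\bigl(1+C\eps(\alpha,K)\bigr)D_j(\tau)\quad\text{for all } j\in J.
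\]
\end{theorem}

Under (B), for example, taking $K=\alpha^{-\gamma}$ turns the error level $\alpha$ into $\alpha^{1+\gamma}$. The delay increases by a factor of at most $1+C(1+B)\gamma$, under every change type in $J$ simultaneously.

The proof uses four lemmas. In the first three, the hypotheses of the theorem are in force, and we abbreviate $e_i=e_i(\sigma)$, $D_j=D_j(\tau)$ and $\eps=\eps(\alpha,K)$. Let $B_*$ be $B$ under (B) and $B^2$ under (G). The first lemma shows that a single period is negligible compared with the delay.

\begin{lemma}\label{l:lower}
All $e_i$ are positive, and $D_j\ge\log(1/e_0)/(8(1+B_*))$ for $j\in J$. In particular, $1\le C\eps D_j$.
\end{lemma}

The second provides slower alarms with very small errors and light tails. They serve as a fallback on rare events.

\begin{lemma}\label{l:tails}
For $r=8,12,16,\ldots$ there are alarms $\sigma_r$ such that
\[
e_i(\sigma_r)\le2(32e_i)^{r/4}\quad(i\in J'),\qquad \Q_j\{\Delta(\sigma_r)>16rD_j\}\le2e^{-r/8}\quad(j\in J).
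\]
\end{lemma}

An arbitrary alarm may hinge on one rare observation, and degrading the data slightly would then achieve nothing. The third lemma replaces it by an alarm that has no such dependence. A \emph{word} is a finite or infinite sequence of observations, which we also call letters.

\begin{lemma}\label{l:smooth}
There are an alarm $T$ and a function $\varphi$ from words to $[0,1]$ with the following properties.
\begin{itemize}
\item[(a)] The probability that $T$ is raised on a word $y$ is at most $\varphi(y)$, and $\E_i\varphi\le4L^2e_i$ for $i\in J'$.
\item[(b)] $\Q_j\{\theta\le\sigma<T\}\le2L^{-2}$ for $j\in J$.
\item[(c)] Under \textup{(B)}, $\varphi(y)\le16e^{8B}\varphi(y')$ whenever $y'$ is obtained from $y$ by inserting or replacing one letter.
\end{itemize}
\end{lemma}

The last lemma is the hypercontractive estimate that property (c) makes possible.

\begin{lemma}\label{l:noise}
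Let $X_1,X_2,\ldots$ be any finite or infinite sequence of independent random variables. Independently for each $l$, let $\xi_l=X_l$ with probability $s$, and let $\xi_l$ be a blank symbol otherwise. Let $F=F(\xi)$ take values in $[0,1]$. Suppose that for some $b\ge1$ and every $l$, $F$ is at most $b$ times its average over $\xi_l$. Then
\[
\E\bigl[\E[F\mid X]^2\bigr]\le(\E F)^{1+(1-s)/\Lambda},\qquad \Lambda\triangleq2(1+\log b).
\]
\end{lemma}

The change time needs separate care, because the errors of an alarm may be concentrated on a few values of $\theta$. We deal with this by giving each degraded copy a short random prefix of artificial pre-change observations.

\section{Uniformly optimal strategies}\label{s:optimal}

In this section and the next, $(\alpha,L^2)$ is assumed admissible and $\eps\triangleq\eps(\alpha,L^2)$. For fixed $B$, this is of order $\log\log(1/\alpha)/\log(1/\alpha)$ under (B), and the cube root of that under (G).

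\subsection{The posterior threshold rule}

For $0<\beta<1$, let
\[
T_j\triangleq\inf\Bigl\{n\ge1:\ \Pi_n^{(j)}\ge\frac1{1+\beta}\Bigr\},\qquad \tau_\beta\triangleq\min_{j\in\Mh}T_j,
\]
and announce the index that attains the minimum. An \emph{error} is a false alarm or an announcement other than $\mu$. On $\{d=j\}$ we have $1-\Pi^{(j)}_{\tau_\beta}\le\beta\,\Pi^{(j)}_{\tau_\beta}$. Hence this rule satisfies
\begin{equation}\label{e:level}
\P\{d=j,\ \text{error}\}\le\beta\nu_j
\end{equation}
for every $j$, and its total error probability is at most $\beta$.

\begin{theorem}\label{t:threshold}
Let $\beta\le\alpha$ and $j\in\Mh$. Let $(\tau,d)$ be any strategy that satisfies \eqref{e:level} for this $j$, together with
\begin{align}
\Q_j\{d=j\}&\ge1-L^{-2},\label{e:power}\\
\Q_i\{d=j\}&\le\alpha\qquad\text{for all } i\in\Mh\setminus\{j\}.\label{e:each}
\end{align}
Then
\[
D_j(\tau_\beta)\le(1+C\eps)\,D_j(\tau).
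\]
\end{theorem}

Condition \eqref{e:each} follows from \eqref{e:level} whenever $\beta\nu_j\le\alpha\min_i\nu_i$. In particular, it is automatic for equal priors with $\beta=\alpha$. Condition \eqref{e:power} excludes competitors that are fast under type $j$ merely because they misidentify it. The conclusion therefore has the form of the Wald--Wolfowitz theorem: one rule is nearly the fastest under all change types at once.

\subsection{The Bayes risk}\label{s:bayes}

Partition $\Mh$ into classes $J_1,\ldots,J_m$, and let the terminal decision $d$ name a class. Singleton classes give the diagnosis problem, and $m=1$ gives pure detection. An error is now a false alarm or an announcement of a class not containing $\mu$. Let $c>0$ and $a_{id}\ge0$, with $a_{id}=0$ for $i\in J_d$. As in \cite{DGP}, the Bayes risk is
\[
R(\delta)\triangleq c\,\E(\tau-\theta)^++W(\delta),\qquad
W(\delta)\triangleq\E\bigl[a_{0d}1_{\{\tau<\theta\}}+a_{\mu d}1_{\{\theta\le\tau<\infty\}}\bigr],
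\]
and $R^*\triangleq\inf_\delta R(\delta)$. We assume that a false alarm costs at least as much as a blind guess:
\begin{equation}\label{e:blind}
a_{0d}\ge\sum_{i\in\Mh}\nu_ia_{id}\qquad\text{for every } d.
\end{equation}

Put $\ell(\pi)\triangleq c(1-\pi_0)$ and $h(\pi)\triangleq\min_d\sum_{i=0}^M\pi_ia_{id}$. We use the following facts from \cite[Sections 3 and 4]{DGP}. The delay cost equals $\E\sum_{n<\tau}\ell(\Pi_n)$. The best terminal decision has conditional cost $h(\Pi_\tau)$. The minimum is attained, and $R^*=V(\Pi_0)$, where $V=\min\{h,\ell+\T V\}$.

For $\eta>0$, let $\delta_\eta$ be the strategy that stops at each time $n$ with probability
\begin{equation}\label{e:coin}
\frac{\eta\,\ell(\Pi_n)}{\eta\,\ell(\Pi_n)+h(\Pi_n)}\qquad(0/0\triangleq1)
\end{equation}
and then takes a decision attaining $h(\Pi_n)$. The next lemma extends the factor-two guarantee of \cite{MT}, which corresponds to $\eta=1$.

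\begin{lemma}\label{l:coin}
For every strategy $\delta=(\tau,d)$,
\[
R(\delta_\eta)\le(1+\eta)\bigl[c\,\E(\tau-\theta)^++W(\delta)/\eta\bigr].
\]
\end{lemma}

For small $\eta$, this bound is nearly exact in the delay but inflates the terminal loss. Theorem \ref{t:reduce} removes the inflation.

\begin{theorem}\label{t:bayes}
Let $\delta$ be any strategy with $\Q_i\{\text{\rm error}\}\le\alpha$ for all $i\in\Mh$. Then
\[
R(\delta_{1/L})\le(1+C\eps)\,R(\delta).
\]
\end{theorem}

The prior $\nu$, the delay cost $c$, and the losses subject to \eqref{e:blind} are arbitrary here.

\section{Special cases and examples}\label{s:special}

\subsection{Detection with many possible changes}

Take $m=1$ and $a_{01}=1$. This is Shiryaev's problem with $M$ possible post-change laws. The only error is a false alarm. Under an optimal strategy its probability is at most $R^*$, and it is the same for every $\mu$. Theorem \ref{t:bayes} therefore gives the following.

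\begin{corollary}\label{c:detect}
In the detection problem, for every prior $\nu$, if $R^*\le\alpha$ then $R(\delta_{1/L})\le(1+C\eps)R^*$.
\end{corollary}

\subsection{Equally likely alternatives}

Take singleton classes, $\nu_i=1/M$, and a unit loss for every error. For a strategy $\delta$, let
\[
x_j(\delta)\triangleq\Q_j\{\text{error}\}+M\,\P\{d=j,\ \text{error}\}.
\]

\begin{corollary}\label{c:equal}
Suppose that every type can be diagnosed cheaply, in the sense that some strategy $\delta^0=(\tau^0,d^0)$ has $cD_j(\tau^0)+x_j(\delta^0)\le\alpha^2$ for all $j$. Then $R(\delta_{1/L})\le(1+C\eps)R^*$.
\end{corollary}

Suppose, for instance, that a finite group of transformations of the observations preserves the pre-change law and permutes the post-change laws transitively. Applying a random group element before running an optimal strategy gives $cD_j+x_j\le c+2R^*$ for all $j$. The corollary then applies as soon as $c+2R^*\le\alpha^2$. This covers a change in an unknown set of $k$ channels out of any number of identical ones, for each fixed $k$, when a single channel satisfies (B) or (G).

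\subsection{The fixed-model formula is not uniform}\label{s:formula}

With equal priors and $\beta=\alpha$, condition \eqref{e:level} forces $\P\{\tau<\theta,\,d=j\}\le\alpha/M$. By Lemma \ref{l:lower}, every competitor in Theorem \ref{t:threshold} has
\[
D_j(\tau)\ge\frac{\log(M/\alpha)}{8(1+B_*)} .
\]
Under (G) with $m_0=0$ and orthonormal $m_1,\ldots,m_M$, all pairwise Kullback--Leibler numbers are at least $1/2$. The fixed-model expression $\log(1/\alpha)/I$ is then at most $2L$ for every $M$. It thus underestimates the delay by an unbounded factor as $M$ grows, while Theorem \ref{t:threshold} continues to hold.

\subsection{Sharpness}

Under (B), the linear dependence on $\log K/L$ in Theorem \ref{t:reduce} cannot be improved. For $M=1$ and a fixed model, the least delay at false alarm level $\alpha$ is asymptotically proportional to $\log(1/\alpha)$ \cite{TV}. Dividing the level by $K=\alpha^{-\gamma}$ therefore costs a factor $1+\gamma-o(1)$.

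Some condition such as (B) or (G) is also necessary. Let $M=2$, take equal priors, and on the alphabet $\{0,1,2\}$ set
\[
f_0=(1,0,0),\qquad f_1=(0,1-\alpha,\alpha),\qquad f_2=(0,\alpha,1-\alpha).
\]
The strategy that announces the first nonzero observation satisfies \eqref{e:level}--\eqref{e:each} with $\beta=\alpha$, and has $D_j=1$. After that observation the largest posterior probability is $1-\alpha<1/(1+\alpha)$. Hence $D_j(\tau_\alpha)\ge2$, however small $\alpha$ is.

\section{On implementation}\label{s:implementation}

The strategies $\tau_\beta$ and $\delta_\eta$ require no offline computation and no stored boundary. The update \eqref{e:filter} takes $O(M)$ operations per observation, besides evaluating the densities. So does the stopping test, for $\tau_\beta$ and for $\delta_\eta$ with unit losses. The degraded copies and auxiliary alarms of Section \ref{s:reduction} appear only in the proofs.

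The constants have not been optimized, and $\eps$ decreases slowly, so the bounds are not meant as numerical guarantees at moderate error levels. We have not treated a prior atom at $\theta=0$, or unbounded likelihood ratios outside the Gaussian case. We do not know whether the iterated logarithm in Theorem \ref{t:threshold}, or the cube root in \eqref{e:eps}, can be removed.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{l:lower}}

For each $n$, the laws of $(X_1,\ldots,X_n)$ under $\Q_j$ and under independent sampling from $f_0$ are equivalent. Since $\Q_j\{\sigma<\infty\}>0$, it follows that $0<e_0\le e_i$.

Assume $D_j<\infty$, and let $H\triangleq\lfloor4D_j\rfloor+1$. By Markov's inequality, $\Q_j\{\sigma\le N+H\}\ge1-\frac14-L^{-2}\ge\frac12$. Let $g(n)\triangleq\Q_j\{\sigma\le n+H\mid N=n\}$, and let $g_0(n)$ be the probability of $\{\sigma\le n\}$ when all observations have density $f_0$.

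Under $f_0$, the second moment of $f_j/f_0$ is at most $e^{B_*}$. The Cauchy--Schwarz inequality therefore gives $g(n)^2\le e^{HB_*}g_0(n+H)$. Since $w(n)\le2^Hw(n+H)$,
\[
\tfrac14\le\sum_nw(n)g(n)^2\le(2e^{B_*})^H\sum_nw(n)g_0(n)=(2e^{B_*})^He_0 .
\]
Thus $\log(1/e_0)\le(1+B_*)(4D_j+1)+2$. Both claims follow, because $\log(1/e_0)\ge L\ge(1+B_*)/\eps$ by \eqref{e:eps}. \qed

\subsection{Proof of Lemma \ref{l:tails}}

Form $r$ sequences. The $l$th consists of $U_l$ artificial letters with density $f_0$, followed by $X_l,X_{l+r},X_{l+2r},\ldots$. Here the $U_l$ are independent with law $w$. Run $\sigma$ on each sequence with independent randomization. Let $\sigma_r$ be the first time at which at least $r/4$ of these runs have raised an alarm.

Given $N$ and $\mu$, the runs are independent. Each sequence contains at most $N/r+1$ real pre-change letters. Consequently, under $\Q_i$ and given $N$, the joint law of a sequence and its number of pre-change letters is at most $\lambda\Q_i$, where $\lambda\triangleq2(1-p)^{-N/r}$. This also holds for $i=0$. For $i\in J'$ we get
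\[
e_i(\sigma_r)\le2^r\,\E(\lambda e_i)^{r/4}=(32e_i)^{r/4}\frac{p}{1-(1-p)^{3/4}}\le\frac43(32e_i)^{r/4}.
\]

Now let $j\in J$. The event $\{\lambda>4\}$ has probability at most $2^{-r}$. Given $N$ with $\lambda\le4$, a run fails to raise an alarm within $16D_j$ of its post-change letters with probability at most $4(\frac1{16}+L^{-2})\le\frac12$. By Hoeffding's inequality, fewer than $r/4$ runs succeed with probability at most $e^{-r/8}$. If at least $r/4$ succeed, then $\Delta(\sigma_r)\le16rD_j$. \qed

\subsection{Proof of Lemma \ref{l:smooth}}

For a word $y$ of length $n$, put
\[
u_0(y)\triangleq(1-p)^n,\qquad u_i(y)\triangleq\sum_{k=1}^np(1-p)^{k-1}\prod_{l=k}^n\frac{f_i(y_l)}{f_0(y_l)},\quad i\in\Mh .
\]
Let $v_0\triangleq u_0$, and $v_i\triangleq u_0+u_i$ for $i\in\Mh$. Write $\E^\circ$ for expectation under independent sampling from $f_0$. For every alarm $\rho$, evaluating these functions at $(X_1,\ldots,X_\rho)$ gives
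\begin{equation}\label{e:change}
\Q_j\{\theta\le\rho<\infty\}=\E^\circ[u_j;\rho<\infty],\qquad \Q_i\{\rho<\infty\}=\E^\circ[v_i;\rho<\infty].
\end{equation}

Let $\zeta\triangleq L^{-2}$. Given probability vectors $\lambda$ on $J$ and $\lambda'$ on $J'$, define
\[
O\triangleq\frac{\sum_{j\in J}\lambda_ju_j}{\sum_{i\in J'}\lambda'_iv_i/e_i}.
\]
Let $T^{\lambda\lambda'}$ be the first time at which $O\ge\zeta$. Let $\varphi^{\lambda\lambda'}(y)\triangleq\min\{1,\zeta^{-2}\sup O^2\}$, where the supremum is over the finite nonempty prefixes of $y$ and is zero for the empty word. Then $\varphi^{\lambda\lambda'}=1$ on any word on which $T^{\lambda\lambda'}$ is raised.

On $\{\sigma<T^{\lambda\lambda'}\}$ we have $O<\zeta$ at time $\sigma$. Hence \eqref{e:change} gives
\[
\sum_{j\in J}\lambda_j\Q_j\{\theta\le\sigma<T^{\lambda\lambda'}\}\le\zeta\sum_{i\in J'}\lambda_i'\,\frac{\Q_i\{\sigma<\infty\}}{e_i}=\zeta .
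\]
Applying \eqref{e:change} to the first time at which $O>x$ gives $\sum_i\lambda'_i\Q_i\{\sup O>x\}/e_i\le1/x$. Therefore
\[
\sum_{i\in J'}\lambda_i'\,\frac{\E_i\varphi^{\lambda\lambda'}}{e_i}\le\int_0^1\frac{dt}{\zeta\sqrt t}=\frac2\zeta .
\]

Associate with $(\lambda,\lambda')$ the vector $z\in\mathbb R^{M+1}$ with coordinates
\[
z_j\triangleq\Q_j\{\theta\le\sigma<T^{\lambda\lambda'}\}/\zeta\quad(j\in J),\qquad
z_i\triangleq\zeta\,\E_i\varphi^{\lambda\lambda'}/(2e_i)\quad(i\in J').
\]
Let $x$ be any probability vector on $\{0,\ldots,M\}$. Choosing $\lambda$ and $\lambda'$ proportional to its restrictions to $J$ and $J'$ (arbitrarily, if a restriction vanishes) gives $x\cdot z\le1$. By the separating hyperplane theorem, some finite convex combination of the vectors $z$ has all coordinates less than $2$. Let $T$ be the corresponding random choice among the $T^{\lambda\lambda'}$, and let $\varphi$ be the corresponding average of the $\varphi^{\lambda\lambda'}$. This proves (a) and (b).

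For (c), let $y$ be finite and nonempty. Replacing a letter changes each term of $u_i$ by a factor of at most $e^{2B}$. Inserting a letter multiplies each existing term by a factor between $\min\{e^{-B},\frac12\}$ and $e^B$. It also creates one new term, which is at most $e^{2B}$ times a neighboring old term. In either case every $u_i$ and $v_i$ changes by a factor of at most $2e^{2B}$, up or down. So $O$ changes by a factor of at most $4e^{4B}$.

For general $y$ and $y'$ as in (c), each finite nonempty prefix of $y$ either is a prefix of $y'$, or becomes one after one such operation. Thus (c) holds for each $\varphi^{\lambda\lambda'}$, and hence for their average. \qed

\subsection{Proof of Lemma \ref{l:noise}}

By conditioning on $\xi_1,\ldots,\xi_n$ and passing to the limit in $L^2$, we may assume that there are finitely many coordinates. We may also assume $m\triangleq\E F>0$. Let $F=\sum_SF_S$ be the orthogonal (Hoeffding) decomposition, indexed by sets of coordinates.

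For a function $g$ of one coordinate,
\[
\operatorname{Var}\E[g(\xi_l)\mid X_l]=s^2\operatorname{Var}g(X_l)\le s\operatorname{Var}g(\xi_l).
\]
The functions $\E[F_S\mid X]$ are orthogonal, so taking tensor products yields
\begin{equation}\label{e:stab}
\E\bigl[\E[F\mid X]^2\bigr]\le\sum_Ss^{|S|}\,\E F_S^2 .
\end{equation}

Let $G_t\triangleq\sum_Se^{-t|S|}F_S$ and $v(t)\triangleq\E G_t^2$. The function $G_t$ is obtained from $F$ by resampling each coordinate with probability $1-e^{-t}$. This averaging commutes with the average over any one coordinate, so $G_t$ satisfies the same hypothesis as $F$.

The function $x^2\log x^2-x^2+1$ vanishes together with its derivative at $x=1$. Its second derivative is $4+4\log x$. Hence it is at most $\Lambda(x-1)^2$ on $[0,b]$. Write $\Ent Z\triangleq\E[Z\log Z]-\E Z\log\E Z$. For $0\le G\le b\bar G$ with $\bar G\triangleq\E G$, it follows that
\[
\Ent(G^2)\le\E\bigl[G^2\log(G^2/\bar G^2)-G^2+\bar G^2\bigr]\le\Lambda\operatorname{Var}G .
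\]
The entropy of a function of independent variables is at most the sum of its expected one-coordinate entropies \cite[Chapter 4]{BLM}. Therefore
\[
\Ent(G_t^2)\le\Lambda\sum_S|S|e^{-2t|S|}\,\E F_S^2=-\frac\Lambda2\,v'(t).
\]

On the other hand, Jensen's inequality under the density $G_t^2/v(t)$ gives $\Ent(G_t^2)\ge v(t)\log(v(t)/m^2)$. Thus $y(t)\triangleq\log(v(t)/m^2)$ satisfies $y'\le-2y/\Lambda$. Also $y(0)\le\log(1/m)$, because $F^2\le F$. At $e^{-2t}=s$ we obtain $v(t)\le m^{2-s^{1/\Lambda}}$. The claim follows from \eqref{e:stab} and $s^{1/\Lambda}\le1-(1-s)/\Lambda$. \qed

\subsection{Proof of Theorem \ref{t:reduce}}

\emph{Step 1: a base alarm.} Let $S\triangleq\min_r\sigma_r$. By Lemma \ref{l:tails},
\begin{equation}\label{e:S}
e_i(S)\le Ce_i^2,\qquad \E_j\Delta(S)^2\le CD_j^2 .
\end{equation}
Let $\widehat T\triangleq T\wedge S$. We have $T\le\tau$ outside the event $\{\sigma=\infty\}\cup\{\sigma<\theta\}\cup\{\theta\le\sigma<T\}$, whose $\Q_j$-probability is at most $4L^{-2}$. By the Cauchy--Schwarz inequality,
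\begin{equation}\label{e:base}
D_j(\widehat T)\le(1+C/L)D_j,\qquad \E_j\Delta(\widehat T)^2\le CD_j^2 .
\end{equation}

\emph{Step 2: voting.} We shall form a random copy $Y$ of the data. It consists of $U$ artificial letters with density $f_0$, followed by the outputs of a channel that reads $X$ sequentially. The prefix length is independent of everything else, with
\[
\P\{U=u\}=q(1-q)^u,\qquad u\ge0,\qquad q\triangleq\min\{1,Lp\}.
\]
Run $\widehat T$ on $Y$. Let $\hat\tau$ be the number of letters of $X$ that have been read when it is raised. Averaging over all auxiliary randomness, define
\[
H_n\triangleq\P\{\hat\tau\le n\mid X_1,\ldots,X_n\},\qquad \sigma'\triangleq\inf\{n\ge0:H_n\ge1/L\}.
\]
Under $\Q_j$ we have $\E[\Delta(\hat\tau)\mid X,N]=\sum_{n\ge N}(1-H_n)\ge(1-1/L)\Delta(\sigma')$. Hence
\begin{equation}\label{e:vote}
D_j(\sigma')\le\frac{D_j(\hat\tau)}{1-1/L},\qquad
e_i(\sigma')\le\Q_i\bigl\{\P\{\hat\tau<\infty\mid X,N\}\ge1/L\bigr\}.
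\end{equation}

\emph{Step 3: the effect of the prefix.} Each channel will come with a number $N_1\le N$ of outputs regarded as pre-change. Put $N'\triangleq N_1+U$. Since $p\le q\le Lp$,
\begin{equation}\label{e:point}
\P\{N'=n\mid N\}\le L(1-p)^{-N}w(n).
\end{equation}
Moreover, $\sum_uq(1-q)^u(1-p)^{-u}\le(1-1/L)^{-1}$. So for any measure governing $N_1$ and any constant $\kappa$,
\begin{equation}\label{e:dom}
\text{if that measure is at most }\kappa w,\text{ the induced measure for }N'\text{ is at most }\frac{\kappa w}{1-1/L}.
\end{equation}

Fix $i\in J'$, $\gamma\in(0,1)$, and a function $\psi$ from words to $[0,1]$. Let $\psi_i(n)\triangleq\E_i[\psi\mid N=n]$ and $m(N)\triangleq\E[\psi_i(N')\mid N]$. Suppose that when $N$ is given the weights $w(n)(1-p)^{-\gamma n}$, the induced measure for $N_1$ is at most $\kappa w$. Bounding $m(n)^\gamma$ by \eqref{e:point}, and then using \eqref{e:dom}, we get
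\begin{equation}\label{e:time}
\sum_nw(n)m(n)^{1+\gamma}\le(L\,\E_i\psi)^\gamma\sum_nw(n)(1-p)^{-\gamma n}m(n)\le2\kappa\,(L\,\E_i\psi)^\gamma\,\E_i\psi .
\end{equation}

\emph{Step 4: the channel under} (B). Put $\gamma\triangleq12\log K/L$ and $s\triangleq1-16(1+B)\gamma$. Then $1-s=192\eps\le\frac12$. The channel keeps each letter independently with probability $s$, and deletes it otherwise. Let $N_1$ be the number of pre-change letters kept. Under $\Q_i$, given $N$ and $N'$, the copy $Y$ has the law of the original data with $N'$ pre-change letters.

If $N$ is geometric with parameter $\tilde p$, then $N_1$ is geometric with parameter
\[
\tilde p_s\triangleq\frac{\tilde p}{\tilde p+s(1-\tilde p)}\le\frac{\tilde p}s .
\]
Taking $\tilde p=p$ shows that the law of $N_1$ is at most $w/s$.

The weights $w(n)(1-p)^{-\gamma n}$ equal $p/\tilde p$ times the geometric law with $1-\tilde p=(1-p)^{1-\gamma}$. For $x\triangleq(1-p)^{-1}\in(1,2]$,
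\[
x^{1-\gamma}-1\ge(1-\gamma)2^{-\gamma}(x-1)\ge(1-2\gamma)(x-1)\ge s(x-1),
\]
and this says that $\tilde p_s\ge p$. The induced measure for $N_1$ is therefore again at most $w/s$. So \eqref{e:time} holds with $\kappa=2$.

We first bound the delay. The number of post-change letters kept up to time $\hat\tau$ is $(\widehat T(Y)-N')^+$. The event $\{\hat\tau\ge n\}$ is independent of whether letter $n$ is kept, so this number has mean $sD_j(\hat\tau)$. By \eqref{e:dom}, its mean is also at most $D_j(\widehat T)/(s(1-1/L))$. Together with \eqref{e:base} and \eqref{e:vote}, this gives $D_j(\sigma')\le(1+C\eps)D_j$.

For the errors, fix $i\in J'$ and condition on $N$. Let $\xi$ be the data with deleted letters replaced by blanks. Let $F(\xi)$ be the average of $\varphi(Y)$ over the prefix. By Lemma \ref{l:smooth}(c), $F$ is at most $16e^{8B}$ times its value when $\xi_l$ is set to any nonblank letter. Since $s\ge\frac12$, Lemma \ref{l:noise} applies with $b=32e^{8B}$, for which $\Lambda\le16(1+B)$.

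Thus $G\triangleq\E[\varphi(Y)\mid X,N]$ satisfies $\E_i[G^2\mid N]\le m(N)^{1+\gamma}$, where $m$ is defined from $\psi=\varphi$. We have $L\,\E_i\varphi\le4L^3\alpha\le\sqrt\alpha$ and $\alpha^{\gamma/2}=K^{-6}$. Hence \eqref{e:time} yields
\[
\E_iG^2\le16L^2K^{-6}e_i .
\]
Let $G'$ be the probability, given $X$ and $N$, that $S$ is raised on $Y$. By \eqref{e:S} and \eqref{e:dom}, $\E_iG'\le Ce_i^2$. Since $\P\{\hat\tau<\infty\mid X,N\}\le G+G'$, Markov's inequality and \eqref{e:vote} give
\[
e_i(\sigma')\le4L^2\,\E_iG^2+2L\,\E_iG'\le\bigl(64L^4K^{-6}+CL\alpha\bigr)e_i\le e_i/K .
\]
The last step uses that $K\ge L$, that $L$ is large, and that $\log K\le\eps_0L$.

\emph{Step 5: the channel under} (G). Assume $m_0=0$. Put $k\triangleq\lceil(1+B^2)/\eps^2\rceil$, $s\triangleq k/(k+1)$, and $\gamma\triangleq1/(6k)$. The channel reads blocks of $k+1$ letters. After a block $x_1,\ldots,x_{k+1}$ it outputs
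\[
\bar x+\sqrt s\,(x_l-\tilde x)+\sqrt{1-s}\,Z_l,\qquad l=1,\ldots,k.
\]
Here $\bar x$ is the mean of the whole block, $\tilde x$ is the mean of its first $k$ letters, and the $Z_l$ are independent standard normal vectors.

The noise in $\bar x$ is independent of that in the differences $x_l-\tilde x$, and its variance per coordinate is $s/k$. So, given $N$ and $\mu$, the output sequence equals its mean plus $\sqrt s\,\Xi+\sqrt{1-s}\,Z$, where $\Xi$ is a standard normal sequence determined by $X$.

Write $N=g(k+1)+t$ with $0\le t\le k$, and set $N_1\triangleq gk+t$. A block with constant mean produces outputs with that same mean. In the block containing the change, output $l$ has mean
\[
m_\mu\Bigl[1_{\{l>t\}}+\frac{t}{k(k+1)}-(1-\sqrt s)\Bigl(1_{\{l>t\}}-\frac{k-t}k\Bigr)\Bigr].
\]
Hence $Y$ is distributed as an \emph{ideal} sequence, which follows the model with $N'$ pre-change letters, shifted by a vector $v$ with
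\[
|v|\le2B/\sqrt k\le2\eps .
\]
Under $\Q_0$ there is no shift, and $Y$ is a prefix of the ideal word.

We first bound the delay. The map $N\mapsto N_1$ is injective on $\{t<k\}$ and on $\{t=k\}$, and $w(N)\le w(N_1)$. On each of these events, the measure for $N_1$ is therefore at most $w$. Also $\P\{t=k\}\le1/(k+1)$, because $w$ is decreasing.

Let $\Delta'\triangleq(\widehat T(Y)-N')^+$. For the ideal sequence, \eqref{e:base} and \eqref{e:dom} bound the second moment of $\Delta'$ by $CD_j^2$. Treating $\{t=k\}$ by the Cauchy--Schwarz inequality, they bound its mean by $(1+C/L+C/\sqrt k)D_j$. The likelihood ratio of the shift has variance $e^{|v|^2}-1\le C\eps^2$, so the shift changes the mean by at most $C\eps D_j$.

Counting blocks gives $\Delta(\hat\tau)\le\Delta'/s+k+2$. By Lemma \ref{l:lower} and \eqref{e:eps},
\[
k/D_j\le C(1+B^2)^2/(L\eps^2)\le C\eps .
\]
With \eqref{e:vote}, we obtain $D_j(\sigma')\le(1+C\eps)D_j$.

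For the errors, let $\psi(y)$ be the probability that $\widehat T$ is raised on $y$. It does not decrease when $y$ is extended, and $\E_i\psi\le5L^2e_i$ by Lemma \ref{l:smooth}(a) and \eqref{e:S}. Let $G\triangleq\E[\psi(Y)\mid X,N]$.

Nelson's inequality \cite{Nelson} states that $\|\E[F(\sqrt s\,\Xi+\sqrt{1-s}\,Z)\mid\Xi]\|_2\le\|F\|_{1+s}$. Applied to the average of $\psi$ over the prefix, it gives
\[
\E_i[G^2\mid N]\le\E_i[\psi(Y)\mid N]^{1+1/(2k+1)} .
\]
H\"older's inequality, with exponent $8k$ on the likelihood ratio of the shift, gives
\[
\E_i[\psi(Y)\mid N]\le e^{4k|v|^2}m(N)^{1-1/(8k)}\le e^{16B^2}m(N)^{1-1/(8k)} .
\]
Combining these bounds, $\E_i[G^2\mid N]\le e^{32B^2}m(N)^{1+\gamma}$.

Now $(1-\gamma)N\ge N_1-1$, and each value of $N_1$ has at most two preimages. So \eqref{e:time} holds with $\kappa=4$. Using $L\,\E_i\psi\le\sqrt\alpha$ and \eqref{e:vote},
\[
e_i(\sigma')\le L^2\,\E_iG^2\le40L^4\exp\Bigl(32B^2-\frac L{12k}\Bigr)e_i .
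\]
By \eqref{e:eps}, $L/(12k)\ge(1+B^2)\log K/(24\eps)$. The right side is therefore at most $e_i/K$ when $\eps_0$ is small enough. \qed

\subsection{Proof of Theorem \ref{t:threshold}}

Take $J=\{j\}$, and let $\sigma=\tau$ on $\{d=j\}$ and $\sigma=\infty$ elsewhere. We may assume $D_j\triangleq D_j(\tau)<\infty$. For any alarm $\rho$, define
\begin{equation}\label{e:Err}
\Err(\rho)\triangleq e_0(\rho)+\sum_{i\in\Mh\setminus\{j\}}\frac{\nu_i}{\nu_j}\,e_i(\rho)=\frac1{\nu_j}\,\E\bigl[1-\Pi^{(j)}_\rho;\ \rho<\infty\bigr].
\end{equation}
Condition \eqref{e:level} says that $\Err(\sigma)\le\beta$. By \eqref{e:power} and \eqref{e:each}, the pair $(\tau,\sigma)$ is $\alpha$-reliable.

Before time $T_j$ we have $\Pi^{(j)}<(1-\Pi^{(j)})/\beta$. Hence, for any alarm $\rho$,
\begin{equation}\label{e:pace}
\Q_j\{\rho<T_j\}\le e_0(\rho)+\frac1{\nu_j}\,\E\bigl[\Pi^{(j)}_\rho;\ \rho<T_j\bigr]\le\frac{2\Err(\rho)}\beta .
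\end{equation}
The alarms of Lemma \ref{l:tails} satisfy $\Err(\sigma_r)\le64(32\alpha)^{r/4-1}\beta$. That lemma and \eqref{e:pace} give $\Q_j\{\Delta(T_j)>16rD_j\}\le Ce^{-r/8}$ for $r=8,12,\ldots$. Therefore $\E_j\Delta(T_j)^2\le CD_j^2$.

Apply Theorem \ref{t:reduce} with $K=L^2$. Then $\Err(\sigma')\le\beta L^{-2}$, and \eqref{e:pace} gives $\Q_j\{\sigma'<T_j\}\le2L^{-2}$. By the Cauchy--Schwarz inequality,
\[
D_j(\tau_\beta)\le D_j(T_j)\le D_j(\sigma')+\E_j[\Delta(T_j);\ \sigma'<T_j]\le(1+C\eps+C/L)D_j . \qed
\]

\subsection{Proof of Lemma \ref{l:coin}}

Let $\tilde h\triangleq h/\eta$, and let $\widetilde V=\min\{\tilde h,\ell+\T\widetilde V\}$ be the value function for the losses $a_{id}/\eta$. Then $\widetilde V(\Pi_0)$ is at most the bracketed expression in the lemma. By \eqref{e:filter} and \eqref{e:blind}, the operator $\T$ does not increase any of the linear functions whose minimum is $h$. Hence $\T\tilde h\le\tilde h$.

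Let $A_n(\pi)$ be the expected delay cost incurred by $\delta_\eta$ in its first $n$ periods, starting from $\pi$. Then $A_0=0$ and
\[
A_{n+1}=\frac{\tilde h}{\ell+\tilde h}\,(\ell+\T A_n),
\]
where the right side is zero if $\ell+\tilde h=0$. Suppose $A_n\le\widetilde V$. Then $A_{n+1}\le\ell+\T\widetilde V$. Also $A_{n+1}\le\tilde h$, because $\T A_n\le\T\tilde h\le\tilde h$. So $A_{n+1}\le\widetilde V$.

By induction and monotone convergence, the total expected delay cost of $\delta_\eta$ is at most $\widetilde V(\Pi_0)$. In particular, $\delta_\eta$ stops almost surely. By \eqref{e:coin}, in each period the conditional expected terminal cost is exactly $\eta$ times the conditional expected delay cost. Summing over periods gives $R(\delta_\eta)\le(1+\eta)\widetilde V(\Pi_0)$. \qed

\subsection{Proof of Theorem \ref{t:bayes}}

Assume $R(\delta)<\infty$, so that $\tau<\infty$ almost surely. For each class $J_k$, let $\sigma^k=\tau$ on $\{d=k\}$ and $\sigma^k=\infty$ elsewhere. The pair $(\tau,\sigma^k)$ is $\alpha$-reliable for $J_k$. Let $\rho^k$ be the alarm given by Theorem \ref{t:reduce} with $K=L^2$. Let $\delta'$ stop at $\tau'\triangleq\min_k\rho^k$ and announce a minimizing index.

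We have $D_j(\tau)\le\E_j(\tau-\theta)^++1$. Together with Lemma \ref{l:lower}, this gives, for $j\in J_k$,
\begin{equation}\label{e:delay}
\E_j(\tau'-\theta)^+\le D_j(\rho^k)\le(1+C\eps)\,\E_j(\tau-\theta)^+ .
\end{equation}
For $i\in\Mh\setminus J_k$ we have $e_i(\sigma^k)=e_0(\sigma^k)+\Q_i\{\theta\le\tau,\,d=k\}$. Hence, by \eqref{e:blind},
\[
W(\delta')\le L^{-2}\sum_k\Bigl[a_{0k}e_0(\sigma^k)+\sum_{i\in\Mh\setminus J_k}\nu_ia_{ik}e_i(\sigma^k)\Bigr]\le2L^{-2}W(\delta).
\]
Lemma \ref{l:coin}, applied to $\delta'$ with $\eta=1/L$, completes the proof. \qed

\subsection{Proof of Corollary \ref{c:equal}}

Let $\delta^*=(\tau^*,d^*)$ be optimal, and write $x_j\triangleq x_j(\delta^*)$. Then $M^{-1}\sum_jx_j=2W(\delta^*)$. For each $j$, take the pair for $\{j\}$ defined by $\delta^*$ if $x_j\le\alpha$, and the pair defined by $\delta^0$ otherwise. In both cases the pair is $\alpha$-reliable, and its alarm has $\Err\le x_j$ in the notation of \eqref{e:Err}.

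Let $\rho^j$ be the alarm given by Theorem \ref{t:reduce} with $K=L^2$. Then $\Err(\rho^j)\le L^{-2}x_j$. If $x_j\le\alpha$, then $D_j(\rho^j)\le(1+C\eps)\E_j(\tau^*-\theta)^+$, as in \eqref{e:delay}. Otherwise $cD_j(\rho^j)\le2\alpha^2\le2\alpha x_j$.

The strategy $\delta'$ that stops at $\tau'\triangleq\min_j\rho^j$ and announces a minimizing index therefore satisfies
\[
c\,\E(\tau'-\theta)^++L\,W(\delta')\le(1+C\eps)\,c\,\E(\tau^*-\theta)^++(4\alpha+2/L)\,W(\delta^*)\le(1+C\eps)R^* .
\]
Now apply Lemma \ref{l:coin} with $\eta=1/L$. \qed

\end{document}
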